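# Spacing distributions and level compressibility of Calogero-Moser random matrix ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogomolny, Giraud and Schmit obtained the joint distribution of eigenvalues for random Lax matrices of the rational and hyperbolic Calogero-Moser models, but described the spacing distributions only by fitted surmises. We prove that the local statistics of both ensembles have a limit, and we calculate its level compressibility. We determine the tail of every $n$th-neighbour spacing distribution up to a bounded factor, with explicit exponents, as well as the nearest-neighbour asymptotics at small spacing. Each of the two nearest-neighbour surmises turns out to miss an unbounded factor. We also construct a Lax ensemble with arbitrary level repulsion $s^\beta$ and arbitrary compressibility in $(0,1)$, and prove the corresponding results for it.

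## I. Introduction

Spectra with intermediate statistics combine level repulsion with two Poisson-like features: an exponential tail of the spacing distribution and a linear growth of the number variance. Few random matrix ensembles with these properties can be treated analytically. Bogomolny, Giraud and Schmit [1, 2] obtained four of them by evaluating Lax matrices of classical integrable systems at random points of phase space. Action-angle variables then give the joint distribution of eigenvalues.

For their two trigonometric models these authors also calculated spacing distributions. For the rational and hyperbolic Calogero-Moser ensembles, CM$_r$ and CM$_h$, they proposed instead the fits
$$P(s)=a\,e^{-b/s^2-cs}\quad(\mathrm{CM}_r),\qquad P(s)=a\,s^{d}e^{-b/s-cs}\quad(\mathrm{CM}_h).\tag{1}$$

The levels of CM$_r$ form the classical inverse-square gas, whose thermodynamics is known [3–5]. For this gas on a circle, Boursier [6] proved convergence of the local statistics, decay of correlations between spacings, and a bound $Ce^{-c/s^2}$ on the probability of a spacing below $s$. The levels of CM$_h$ have a many-body interaction. Their density was studied in a mean-field regime in [5, 7], and [7] mentions spacing statistics as a subject for further work.

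In this paper the fitted exponents are replaced by exact ones. Both interactions decay as $1/r^2$, so the energy across a cut grows logarithmically, as in the inverse-square Ising chain [8]. We calculate this energy with a bounded error, at every coupling. The spacing asymptotics, the uniqueness of the limit and the compressibility all follow from that estimate. The equation of state serves only as an input.

Section II derives the joint distributions. Sections III and IV treat the gas of levels and the energy across a cut. Section V takes the limit of large matrices. Spacing distributions are obtained in section VI and the compressibility in section VII. The principal results are as follows.

### Results common to the three ensembles

We consider Hermitian $N\times N$ matrices
$$L_{kr}=p_r\delta_{kr}+i\gamma(1-\delta_{kr})\,v(q_k-q_r),\qquad P(\mathbf p,\mathbf q)\propto e^{-\mathrm{Tr}L^2/R^2}\prod_j f(q_j),\tag{2}$$
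with $\gamma,R>0$ and with $v,f$ given in the table. Up to rescaling, the first two rows are the ensembles of [1]. The third is new. The parameters $B$ and $\beta$ are positive.

| | $v(q)$ | $f(q)$ | $u(r)$ | $G(U)$ |
|---|---|---|---|---|
| CM$_r$ | $1/q$ | $e^{-q^2/2}/\sqrt{2\pi}$ | $\gamma^2/(2r^2)$ | $U$ |
| CM$_h$ | $1/(2\sinh\frac q2)$ | $e^{-B\cosh q}/(2K_0(B))$ | $\frac12\ln(1+\gamma^2/r^2)$ | $-\ln\frac{K_0(Be^U)}{K_0(B)}$ |
| CM$_\beta$ | $1/(2\sinh\frac q2)$ | $e^{\beta q/2-e^q}/\Gamma(\beta/2)$ | $\frac12\ln(1+\gamma^2/r^2)$ | $\beta U/2$ |

The joint distribution of eigenvalues is proportional to
$$\exp\Big(-\sum_\alpha\frac{\lambda_\alpha^2}{R^2}-H\Big),\qquad H=\sum_\alpha G(U_\alpha),\qquad U_\alpha=\sum_{\alpha'\ne\alpha}u(\lambda_\alpha-\lambda_{\alpha'}).\tag{3}$$

For $z>0$, let $w=w(q)>0$ solve
$$we^{w}=2\pi\gamma z f(q),\tag{4}$$
and define the following functions of $z$, with integrals over the real line:
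$$\Pi=\int\frac{w\,dq}{2\pi\gamma},\qquad \rho=\int\frac{w}{1+w}\frac{dq}{2\pi\gamma},\qquad \chi=\frac1\rho\int\frac{w}{(1+w)^3}\frac{dq}{2\pi\gamma},\tag{5}$$
$$d=\gamma^2\rho\,\sigma,\qquad \sigma=\begin{cases}\rho&\mathrm{CM}_r\\[1mm] \displaystyle\int B\cosh q\,\frac{w}{1+w}\frac{dq}{2\pi\gamma}&\mathrm{CM}_h\\[2mm] \beta\rho/2&\mathrm{CM}_\beta .\end{cases}\tag{6}$$

Keep $\gamma,B,\beta$ fixed, and let $N\to\infty$ with $N/R\to\nu\in(0,\infty)$. The mean spacing is then of order one. Let $z_0$ be the unique solution of
$$\int\rho(z_0e^{-\tau^2})\,d\tau=\nu .\tag{7}$$
Fix $\tau$ and put $z=z_0e^{-\tau^2}$.

**(A)** Seen from an origin chosen uniformly in $[\tau R,\tau R+\sqrt R]$, the eigenvalues converge in law to a stationary ergodic point process of density $\rho(z)$.

All statistics below refer to this process. Lengths are not unfolded, so the unfolded spacing is $\rho s$.

**(B)** The number of levels in an interval of length $\ell\to\infty$ is asymptotically Gaussian, with variance
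$$\Sigma^2(\ell)\sim\chi\,\rho\ell .\tag{8}$$

**(C)** The density $P(n,s)$ of the distance from a level to its $n$th neighbour on the right satisfies
$$P(n,s)\asymp s^{\,n-1+d}\,e^{-\Pi s},\qquad s\ge 2n .\tag{9}$$
Here $\asymp$ means that the ratio of the two sides lies between positive constants independent of $s$. We write $P(s)=P(1,s)$.

### CM$_r$ ensemble

For all $s>0$,
$$P(s)\asymp(1+s)^{\gamma^2\rho^2}\exp\Big(-\frac{\gamma^2}{s^2}-\Pi s\Big).\tag{10}$$
The first surmise in (1) lacks the power of $s$. After unfolding, the exponent of this power equals the coefficient of $1/s^2$.

### CM$_h$ ensemble

As $s\to0$,
$$\ln P(s)=-\frac{2B\gamma}{s}-\frac{c_h+o(1)}{\sqrt s},\qquad c_h=\sqrt{B\gamma^3}\int_{-\infty}^{\infty}\big[\Pi(z)-\Pi(ze^{-1/y^2})\big]dy>0 .\tag{11}$$
The second term is absent from (1). It also shows that the asymptotics $\ln P(s)=-b/s+O(\ln s)$ stated in [1] does not hold.

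### CM$_\beta$ ensemble

For every $\beta>0$ the joint distribution (3) reads
$$\prod_\alpha e^{-\lambda_\alpha^2/R^2}\prod_{\alpha<\alpha'}\left(\frac{(\lambda_\alpha-\lambda_{\alpha'})^2}{(\lambda_\alpha-\lambda_{\alpha'})^2+\gamma^2}\right)^{\beta/2}.\tag{12}$$
This is Gaudin's gas, which is determinantal at $\beta=2$ [9] and also arises in level dynamics [10, 11]. As $\gamma\to\infty$, (12) tends to the Gaussian $\beta$-ensemble, whose matrix model for general $\beta$ is due to Dumitriu and Edelman [12]. For all $s>0$,
$$P(s)\asymp\Big(\frac{s^2}{s^2+\gamma^2}\Big)^{\beta/2}(1+s)^{\beta\gamma^2\rho^2/2}\,e^{-\Pi s}.\tag{13}$$
At fixed $\beta$, the compressibility takes every value in $(0,1)$.

## II. Joint distribution of eigenvalues

We use Ruijsenaars' theorem [13] in the form given in [1]. There is a canonical, hence volume-preserving, diffeomorphism $(\mathbf p,\mathbf q)\mapsto(\boldsymbol\lambda,\boldsymbol\phi)$. Here $\mathbf q$ and the eigenvalues $\boldsymbol\lambda$ range over ordered $N$-tuples, and $\mathbf p,\boldsymbol\phi$ range over $\mathbb R^N$.

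In the rational case, $\mathrm{diag}(q_j)$ is unitarily equivalent to the matrix with diagonal entries $\phi_\alpha$ and off-diagonal entries $-i\gamma/(\lambda_\alpha-\lambda_{\alpha'})$. Hence $\sum q_j^2=\sum(\phi_\alpha^2+2U_\alpha)$.

In the hyperbolic case, $\mathrm{diag}(e^{q_j})$ is unitarily equivalent to
$$Q_{\alpha\alpha'}=e^{(\phi_\alpha+U_\alpha)/2}\,\frac{i\gamma}{\lambda_{\alpha'}-\lambda_\alpha+i\gamma}\,e^{(\phi_{\alpha'}+U_{\alpha'})/2}.\tag{14}$$
Cauchy's determinant formula, applied to $Q$ and to its principal minors, gives
$$\sum_jq_j=\sum_\alpha\phi_\alpha,\qquad \sum_je^{\pm q_j}=\sum_\alpha e^{U_\alpha\pm\phi_\alpha}.\tag{15}$$

In all three ensembles $\prod f(q_j)$ therefore factorises over the $\phi_\alpha$, and the integral over $\phi_\alpha$ equals $e^{-G(U_\alpha)}$. For the new ensemble this is the identity $\int e^{\beta\phi/2-e^{U+\phi}}d\phi=\Gamma(\beta/2)e^{-\beta U/2}$. This proves (3) and (12).

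Let $Z_n$ be the integral of the weight (3) over $n$ ordered levels, at fixed $R$. Returning to the original variables and integrating over the momenta gives
$$Z_n=(\sqrt\pi R)^n\int_{q_1<\dots<q_n}\prod_jf(q_j)\,\exp\Big(-\frac{2\gamma^2}{R^2}\sum_{j<k}v(q_k-q_j)^2\Big)d\mathbf q .\tag{16}$$
This dual gas has a convex pair potential, even for CM$_h$. Appendix B deduces that
$$r_n=Z_{n-1}/Z_n\quad\text{is non-decreasing in }n.\tag{17}$$

## III. The gas of levels

### A. Gibbs states

In all cases $G$ is increasing and convex, with $G(0)=0$. For CM$_h$, with $X=Be^U$, one has $G'=XK_1/K_0$ and $G''=X^2(K_1^2/K_0^2-1)$. The functions $G,G',G''$ are then all asymptotic to $X$ as $X\to\infty$.

Put $m(U)=e^U$ for CM$_h$, and $m=1$ otherwise. For $U\ge-1$ we have $G',G''\le Cm$, and $m^ke^{-G}$ is bounded for every $k$. The function $u$ decreases on $(0,\infty)$. For $r\ge1$ it satisfies $u=\gamma^2/(2r^2)+O(r^{-4})$ and $u''=O(r^{-4})$.

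For a configuration $\omega$ of levels, let $U_x(\omega)=\sum_{y\in\omega,\,y\ne x}u(x-y)$. The interaction energy of two disjoint configurations is
$$W(\xi,\eta)=\sum_{x\in\xi}\big[G(U_x(\xi)+U_x(\eta))-G(U_x(\xi))\big]+(\xi\leftrightarrow\eta).\tag{18}$$
It is non-negative. By convexity it increases when levels are added to either argument. The cost of inserting one level is $h(x,\omega)=W(\{x\},\omega)$.

A *Gibbs state* with bounded activity $z(x)\ge0$ is a point process satisfying
$$\mathbb E\sum_{x\in\omega}F(x,\omega\setminus x)=\mathbb E\int F(x,\omega)\,z(x)e^{-h(x,\omega)}dx\tag{19}$$
for all $F\ge0$. Equivalently [14], given the configuration $\eta$ outside a bounded interval $I$, the configuration $\xi$ inside has weight $e^{-H(\xi)-W(\xi,\eta)}\prod_{x\in\xi} z(x)$. If $z$ is constant on $I$, the normalisation is
$$\Xi_I(z,\eta)=\sum_{n\ge0}\frac{z^n}{n!}\int_{I^n}e^{-H(\xi)-W(\xi,\eta)}d\xi .\tag{20}$$
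We call the case $\eta=\emptyset$ the *isolated gas*, and write $\Xi_\ell(z)$ for its partition function when $|I|=\ell$.

Adding levels increases the energy. Hence deleting a set of length $t$ from $I$ decreases (20) by a factor of at most $e^{zt}$. We call this *trimming*. In particular, a set of length $t$ is empty with probability at least $e^{-zt}$.

Let $\mathcal N(I)$ be the number of levels in $I$. Weighting a Gibbs state by $(z'/z)^{\mathcal N(I)}$ gives a Gibbs state with activity $z'$ on $I$. The case $z'=0$ is conditioning on $I$ being empty, and we denote this state by $\mathbb P_I$. If $E(I)$ is the probability that $I$ is empty, then
$$\mathbb P(d\xi,d\eta)=E(I)\,z^{|\xi|}e^{-H(\xi)-W(\xi,\eta)}\,d\xi\;\mathbb P_I(d\eta).\tag{21}$$
Consequently
$$\frac1{E(I)}=\mathbb E_I\,\Xi_I(z,\eta),\qquad \mathbb E\,(z'/z)^{\mathcal N(I)}=\frac{\mathbb E_I\,\Xi_I(z',\eta)}{\mathbb E_I\,\Xi_I(z,\eta)}.\tag{22}$$

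### B. Moment bounds

Suppose that $z(x)\le z_*$. Inserting $k$ levels costs at least the sum of their own energies $G(U_{x_i})$. Iteration of (19) therefore gives
$$\mathbb E\sum_{x_1,\dots,x_k\ \mathrm{distinct}}F(x_1,\dots,x_k)\prod_i m(U_{x_i}(\omega))^j\le(C_jz_*)^k\int F,\qquad C_0=1.\tag{23}$$
We call a random configuration satisfying (23) *dominated*. Subsets of dominated configurations are dominated. Below, $\|\cdot\|_k$ is the $L^k$ norm, and constants may depend on $z_*$ and on the parameters, but not on lengths.

Let $\Delta$ be a cell of length at most 1. By (23),
$$\Big\|\sum_{x\in\omega\cap\Delta}m(U_x)\Big\|_k\le C_k,\qquad \mathbb E\,e^{\sum_{x\in\omega}g(x)}\le e^{z_*\int(e^g-1)}\quad(g\ge0).$$
Let $\eta$ be dominated and confined to a set at distance $D\ge1$ from $\Delta$. Then $\delta=\sup_{x\in\Delta}U_x(\eta)$ satisfies
$$\|e^{\delta}\|_k\le C_k,\qquad \|\delta\|_k\le C_k\sum_{\Delta'}\big(1+\mathrm{dist}(\Delta,\Delta')\big)^{-2}\le C_k'/D,$$
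where $\Delta'$ runs over the unit cells meeting that set.

Now let $\xi$ lie in an interval $I$ of length $\ell$, and let $\eta$ lie at distance at least 1 from $I$. Assume that both are dominated, with any joint law. Define the linearised energy
$$W_1=\sum_{x\in\xi}\sum_{y\in\eta}u(x-y)\big[G'(U_x(\xi))+G'(U_y(\eta))\big].$$
A term $G(U+\delta)-G(U)$ of (18) is at most $Cm(U)e^\delta\delta$. It differs from $G'(U)\delta$ by at most $Cm(U)e^\delta\delta^2$. Group these terms by cells and apply Hölder's inequality. Over all cells the norms $\|\delta\|_k$ sum to $O(\ln(2+\ell))$, and their squares sum to $O(1)$. Thus
$$\|W\|_2\le C\ln(2+\ell),\qquad \|W-W_1\|_1\le C .\tag{24}$$

Trim a unit length from both ends of $I$, and apply Jensen's inequality in the isolated gas on the remaining interval. For every dominated $\eta$ outside $I$ this gives
$$\Xi_\ell(z)\,e^{-S(\eta)}\le\Xi_I(z,\eta)\le\Xi_\ell(z),\qquad \|S\|_2\le C\ln(2+\ell).\tag{25}$$

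### C. Pressure

Average (25) over the isolated gas on an adjacent interval. This gives $|\ln\Xi_{2\ell}-2\ln\Xi_\ell|\le C\ln(2+\ell)$. Summing over repeated doublings, we find that $\ln\Xi_\ell$ is within $O(\ln(2+\ell))$ of $\ell\lim_k(2^k\ell)^{-1}\ln\Xi_{2^k\ell}$.

To find this limit, put the gas on a circle of length $\ell$ by replacing $u(r)$ with $\sum_{n}u(r+n\ell)$. Denote the resulting energy and partition function by $H^\circ$ and $\Xi^\circ_\ell$. Clearly $\Xi^\circ_\ell\le\Xi_\ell$. Conversely, if the levels are confined to $[0,\ell-1]$, their periodic images lie at distance at least 1 from that interval. The cell estimate of section III B then bounds the mean of $H^\circ-H$ by $C\ln(2+\ell)$. By Jensen's inequality and trimming, $\Xi_\ell^\circ$ and $\Xi_\ell$ have the same exponential growth rate.

Appendix A shows that
$$\ell^{-N}\int_{[0,\ell]^N}e^{-H^\circ}d\mathbf x=\int\prod_jf(q_j)\prod_{j<k}\mathbf 1\{|q_j-q_k|>a\}\,d\mathbf q,\qquad a=\frac{2\pi\gamma}{\ell}.\tag{26}$$
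Thus $\Xi^\circ_\ell$ is the partition function of hard rods of unit length with the slowly varying activity $2\pi\gamma zf(ay)$.

At constant activity $we^w$, the rod partition function on an interval of length $b$ obeys $Y'(b)=we^wY(b-1)$, with $Y=1$ on $[-1,0]$. Comparison with the exponential solutions gives $e^{wb}\le Y(b)\le e^{w(b+1)}$.

Cut the line into blocks of length $b$. Dropping the constraints between blocks gives an upper bound, and leaving unit gaps between blocks gives a lower bound. Since $f$ is unimodal and integrable, the resulting Riemann sums converge as $a\to0$. Letting $b\to\infty$ afterwards gives $\ell^{-1}\ln\Xi_\ell^\circ\to\Pi$. Therefore
$$\ln\Xi_\ell(z)=\Pi(z)\,\ell+O(\ln(2+\ell)).\tag{27}$$
Differentiation of (4) gives $z\partial_z\Pi=\rho$ and $z\partial_z\rho=\chi\rho$.

## IV. Interaction across a cut

### A. Law of large numbers

Let $\omega$ be a Gibbs state with constant activity $z>0$ on an interval $I$ of length $\ell$. For any $\zeta$ with $\omega\cap I\subset\zeta\subset\omega$, put $M(I)=\sum_{x\in\omega\cap I}G'(U_x(\zeta))$. We show that, locally uniformly in $z$,
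$$\|\mathcal N(I)-\rho\ell\|_2+\|M(I)-\sigma\ell\|_2\le C(1+\ell)^{3/4}.\tag{28}$$
For bounded $\ell$ this follows from (23), so we take $\ell$ large.

Consider the gas with $z$ replaced by $ze^\theta$ and $G(U)$ replaced by $G(U+t)$. For CM$_r$ and CM$_\beta$ this only changes the activity. For CM$_h$ it is the gas with parameter $Be^t$ and activity $ze^\theta K_0(Be^t)/K_0(B)$. Hence (27) holds for it uniformly near $\theta=t=0$, with a smooth pressure $\Pi(\theta,t)$. At the origin, (4)–(6) give $\partial_\theta\Pi=\rho$ and $\partial_t\Pi=-\sigma$.

Let $\xi=\omega\cap I$, and set
$$Y=\sum_{x\in\xi}\big[\theta-G(U_x(\xi)+t)+G(U_x(\xi))\big].$$
Condition on the exterior $\eta$. In the ratio of partition functions giving the mean of $e^Y$, use $W\ge0$ in the numerator and (25) in the denominator. With (27), this gives
$$\mathbb E\exp\big\{Y-\ell[\Pi(\theta,t)-\Pi]-S(\eta)-C\ln(2+\ell)\big\}\le1 .$$
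The positive part of $Y-\ell[\Pi(\theta,t)-\Pi]$ therefore has $L^2$ norm $O(\ln\ell)$.

Choose $(\theta,t)=(\pm\ell^{-1/2},0)$ and $(0,\pm\ell^{-1/2})$. The second-order Taylor terms of $Y$ and of $\ell\,\Pi(\theta,t)$ are bounded in $L^2$. This proves (28) for $\zeta=\xi$, with the stronger bound $O(\sqrt\ell\ln\ell)$.

Replacing $\xi$ by $\zeta$ changes each term of $M$ by at most $Cm(U_x(\omega))\min(1,U_x(\eta))$. By the cell estimate, the sum of these changes has norm $O(\ln\ell)$. This completes the proof of (28).

### B. Mean interaction

Let $I$ have length $\ell\ge1$. Let $J$ be an interval of length at least $\ell$, or a half-line, at distance 1 from $I$. Let $\xi\subset I$ and $\eta\subset J$ be restrictions of Gibbs states, either of the same state or of two independent ones. Assume that the activity is $z'$ on $I$ and $z$ on $J$. Primes on $\Pi,\rho,\sigma,d$ denote their values at $z'$.

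Let $I_a$ be the part of $I$ within distance $a$ of its end facing $J$, and define $J_b$ similarly. Writing $u$ as a double integral of $u''$ gives
$$W_1=\int_0^\infty\!\!\int_0^\infty u''(1+a+b)\big[M(I_a)\mathcal N(J_b)+\mathcal N(I_a)M(J_b)\big]da\,db .$$
By (28) and the Cauchy-Schwarz inequality, the bracket differs from $(\sigma'\rho+\rho'\sigma)|I_a||J_b|$ by $O((1+a+b)^{7/4})$ in $L^1$. This error is integrable against $(1+a+b)^{-4}$. Moreover,
$$\int_I\int_Ju(x-y)\,dx\,dy=\tfrac12\gamma^2\ln\ell+O(1).$$
Together with (24), this yields
$$\mathbb E\,W=\tfrac12\gamma^2(\sigma'\rho+\rho'\sigma)\ln\ell+O(1).\tag{29}$$
For $z'=z$ the coefficient is $d$. If $J$ consists of two half-lines, one on each side of $I$, the same proof gives twice the coefficient.

### C. Partition functions

Let $\mathbb P^0$ be a law under which $\xi$ and $\eta$ are independent, and let $\mathbb P^1\propto e^{-W}\mathbb P^0$. Jensen's inequality, applied to each law, gives
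$$\mathbb E^1W\le-\ln\mathbb E^0e^{-W}\le\mathbb E^0W .\tag{30}$$
In both applications below $\mathbb P^1$ is a Gibbs state, so (29) holds at both ends of (30).

First take two isolated gases of length $\ell$, at distance 1. After trimming, (30) gives $\Xi_{2\ell}\asymp\Xi_\ell^2\,\ell^{-d}$. Hence $D(\ell)=\ln\Xi_\ell-\Pi\ell-d\ln\ell$ satisfies $D(2\ell)=2D(\ell)+O(1)$. Since $D(\ell)=o(\ell)$, summation over doublings shows that $D$ is bounded:
$$\ln\Xi_\ell=\Pi\ell+d\ln\ell+O(1),\qquad \ell\ge1.\tag{31}$$

Next take a Gibbs state $\mathbb P$ with constant activity $z$ on the whole line, and $I=[0,\ell]$ with $\ell\ge3$. Let $\mathbb P^0$ be the product of $\mathbb P_I$ and the isolated gas of activity $z'$ on $[1,\ell-1]$. Trimming and (29)–(31) give, locally uniformly in $z'>0$,
$$\ln\mathbb E_I\,\Xi_I(z',\eta)=\Pi'\ell+\big[d'-\gamma^2(\sigma'\rho+\rho'\sigma)\big]\ln\ell+O(1).\tag{32}$$
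At $z'=z$ the bracket equals $-d$. By (22), the probability of a gap of length $\ell$ is
$$E(\ell)\asymp(1+\ell)^{d}\,e^{-\Pi\ell}.\tag{33}$$
The bound $E(\ell)\ge e^{-z\ell}$ extends (33) to all $\ell>0$.

## V. Limit of large matrices

### A. Uniqueness

We show that there is at most one stationary Gibbs state with a given activity $z>0$. The argument uses bounded relative entropy, in the spirit of [15]. Invariant events are tail events up to null sets, so the ergodic components of a stationary Gibbs state are Gibbs states. It therefore suffices to compare two ergodic states $\mathbb P$ and $\widetilde{\mathbb P}$.

If they differ, the ergodic theorem provides events $A_\ell$, depending only on the levels in $[1,\ell-1]$, such that $\mathbb P(A_\ell)\to1$ and $\widetilde{\mathbb P}(A_\ell)\to0$.

Use the laws $\mathbb P^0,\mathbb P^1$ that led to (32), with $z'=z$. Then $\mathbb P^1$ is $\mathbb P$ conditioned on $[0,1]\cup[\ell-1,\ell]$ being empty, so $\mathbb P^1\le e^{2z}\mathbb P$. The two relative entropies between $\mathbb P^0$ and $\mathbb P^1$ sum to $\mathbb E^0W-\mathbb E^1W$, which is bounded by (29). The same holds for $\widetilde{\mathbb P}$.

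For any probability measures $\mu,\mu'$ and any event $A$,
$$\mu(A)\ln\frac1{\mu'(A)}\le\mathrm{Ent}(\mu|\mu')+\ln2 .$$
Since $\mathbb P^1(A_\ell)\to1$, the probability of $A_\ell$ in the isolated gas stays bounded away from zero. A second application shows that $\widetilde{\mathbb P}^1(A_\ell)$, and hence $\widetilde{\mathbb P}(A_\ell)$, stays bounded away from zero. This is a contradiction.

The stationary state is thus unique and ergodic. By (28) its density is $\rho(z)$.

### B. Convergence

Let $\langle\cdot\rangle_n$ denote the average over (3) with $n$ levels, and put $\psi(x)=e^{-x^2/R^2}$. Directly from (3),
$$\Big\langle\sum_{x\in\omega}F(x,\omega\setminus x)\Big\rangle_n=r_n\Big\langle\int F(x,\omega)\psi(x)e^{-h(x,\omega)}dx\Big\rangle_{n-1}.\tag{34}$$

Taking $F=1$ gives $r_N\ge N/(\sqrt\pi R)$. By (17), we also have $r_N^N\le Z_N/Z_{2N}$. Here $Z_N\le(\sqrt\pi R)^N/N!\le C^N$. Placing $2N$ levels in alternate cells of length $R/2N$ inside $[-R,R]$ gives $Z_{2N}\ge c^N$. Hence $r_N$ is bounded above and below. By (17) and (34), the ensembles with $n\le N$ levels are uniformly dominated.

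Let $h_T(y,\omega)=h(y,\omega\cap[y-T,y+T])$. Appendix B shows that, uniformly in $y$ and in dominated $\omega$,
$$\mathbb E\big[e^{-h_T(y,\omega)}-e^{-h(y,\omega)}\big]\le\epsilon_T,\qquad \epsilon_T\to0\ \text{ as }T\to\infty.\tag{35}$$

We next compare the ensembles with $N$ and $N-1$ levels. Put $\Phi(\omega)=\int\psi(y)e^{-h(y,\omega)}dy$. By (34), deleting a uniformly chosen level from the first ensemble gives a law with density $\mathcal D=r_N\Phi/N$ with respect to the second. Therefore
$$\langle\mathcal D^2\rangle_{N-1}=\frac{r_N}{N}\Big\langle\frac1N\sum_{x\in\omega}\Phi(\omega\setminus x)\Big\rangle_N .$$
For $|x-y|>T$ we have $h(y,\omega\setminus x)\ge h_T(y,\omega)$. Also $\langle\Phi\rangle_N=(N+1)/r_{N+1}\le(N+1)/r_N$. It follows that
$$\langle\mathcal D^2\rangle_{N-1}\le1+\frac1N+C\Big(\frac TN+\epsilon_T\Big).$$
Since $\mathcal D$ has mean 1, it tends to 1 in $L^2$. The deleted level lies in a given bounded window with probability $O(1/N)$. The two ensembles thus have the same local limits.

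Choose a subsequence along which $r_N\to z_1$. Domination gives tightness and uniform integrability. Averaging over the origin makes every local limit stationary. By (35), we can pass to the limit in (34) for continuous local $F$, which gives (19) with activity $z_1e^{-\tau^2}$. Section V A identifies the limit.

Finally, integrate the mean density over $\tau$, using the bound $r_N\psi$ for dominated convergence. This shows that $z_1$ solves (7). The left side of (7) increases strictly from 0 to $\infty$, so $z_1=z_0$. This proves (A). By uniform integrability, the number variance at fixed $\ell$ converges, and the spacing distributions converge weakly.

## VI. Nearest-neighbour spacing distributions

Let $I=[0,s]$ and $\xi=\{0,x_1,\dots,x_{n-1},s\}$. Applying (19) $n+1$ times gives
$$\rho P(n,s)=z^{n+1}E(s)\int_{0<x_1<\dots<x_{n-1}<s}e^{-H(\xi)}\;\mathbb E_I\,e^{-W(\xi,\eta)}\,d\mathbf x .\tag{36}$$

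### A. Two-sided bounds

The last expectation in (36) is at most 1. To bound it from below, condition $\eta$ to avoid $[-1,0]\cup[s,s+1]$, an event of probability at least $e^{-2z}$. Since $\xi$ has only $n+1$ levels, the bounds of section III B then give a conditional mean of $W$ that is bounded uniformly in $s$, provided the numbers $m(U_x(\xi))$ are bounded. Jensen's inequality gives a positive lower bound.

For CM$_r$ and CM$_\beta$ the proviso always holds, because $m=1$. By (33), for all $s>0$,
$$P(n,s)\asymp(1+s)^de^{-\Pi s}\int_{0<x_1<\dots<x_{n-1}<s}e^{-H(\xi)}d\mathbf x .$$
The case $n=1$ gives (10) and (13).

In all three ensembles, $H(\xi)$ and $m(U_x(\xi))$ are bounded when all spacings in $\xi$ are at least 1. For $s\ge2n$ these configurations have volume $(s-n)^{n-1}/(n-1)!\asymp s^{n-1}$. This proves (C).

### B. Small spacings for CM$_h$

In this ensemble a close pair of levels repels the other levels with a strength of order $1/s$. It depletes a region whose size is of order
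$$T=(B\gamma^3/s)^{1/2}.$$
We now calculate the cost of this depletion.

For $\xi=\{0,s\}$, the asymptotics of $K_0$ and $K_1$ give
$$H(\xi)=\frac{2B\gamma}{s}+O\Big(\ln\frac1s\Big),\qquad G'(u(s)+\delta)\sim\frac{B\gamma}{s}\quad\text{as } s,\delta\to0 .$$
Put $\delta=U_0(\eta)+U_s(\eta)$. By convexity,
$$G'(u(s))\,\delta\le W(\xi,\eta)\le G'(u(s)+\delta)\,\delta+W',\tag{37}$$
where $W'$ is the sum over $\eta$ in (18). For fixed $\varepsilon>0$ and $|y|\ge\varepsilon T$,
$$\frac{B\gamma}{s}\big[u(y)+u(y-s)\big]=(1+o(1))\,\frac{T^2}{y^2}.$$

Let $\varphi$ be a compactly supported step function with values in $[0,\infty]$. Apply (22), (25) and (27) to its steps, one after another. This gives
$$\ln\mathbb E\,e^{-\sum_{y\in\omega}\varphi(y/T)}=-T\int\big[\Pi(z)-\Pi(ze^{-\varphi(y)})\big]dy+O(\ln T).\tag{38}$$

*Upper bound.* Take a bounded $\varphi\le(1-\varepsilon)/y^2$. For small $s$, (37) and the monotonicity of $u$ give $W\ge\sum\varphi(y/T)$. Hence (38) bounds $\ln[E(s)\,\mathbb E_Ie^{-W}]$ from above.

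*Lower bound.* Take $\varphi=\infty$ on $[-\varepsilon,\varepsilon]$, $\varphi\ge(1+\varepsilon)/y^2$ for $\varepsilon<|y|\le K$, and $\varphi=0$ beyond. The state weighted by $e^{-\sum\varphi(y/T)}$ is dominated, and has no level in $[-\varepsilon T,\varepsilon T]$. In this state:

- the means of $\delta$ and $W'$ are $O(1/(\varepsilon T))$;
- the levels beyond $\pm KT$ contribute $O(1/(KT))$ to the mean of $\delta$.

By Markov's inequality and (37), for small $s$ we have
$$W\le\sum\varphi(y/T)+CT/K+1$$
with probability at least $1/2$ in the weighted state. Thus (38) is also a lower bound, up to an error $O(1+T/K)$.

Let $s\to0$. Then let $\varphi$ approach $1/y^2$, with $\varepsilon\to0$ and $K\to\infty$. The two bounds coincide, and (36) gives (11).

## VII. Level compressibility

### A. Generating function

Equations (22) and (32) give, for $|\theta|\le1$ and $\ell\ge3$,
$$\ln\mathbb E\,e^{\theta\mathcal N([0,\ell])}=\ell\big[\Pi(ze^\theta)-\Pi(z)\big]+O(1+|\theta|\ln\ell).\tag{39}$$
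Define
$$\Lambda_\ell(t)=\ln\mathbb E\exp\Big[t\,\frac{\mathcal N([0,\ell])-\rho\ell}{\sqrt\ell}\Big].$$
Then, with a constant $C$ independent of $t$,
$$\limsup_{\ell\to\infty}\big|\Lambda_\ell(t)-\tfrac12\chi\rho t^2\big|\le C .\tag{40}$$
We remove this constant by proving that counts in adjacent long intervals are asymptotically independent.

### B. Independence across a cut

Let $I=[-\ell,\ell]$, and let $\xi_\pm$ be the configurations in its two halves. Compare $\mathbb P$ with the product of $\mathbb P_I$ and the isolated gases on the two halves. By (21), the logarithm of the relative density is
$$2\ln\Xi_\ell+\ln E(2\ell)-W(\xi_-,\xi_+)-W(\xi,\eta).$$
By (31) and (33), the first two terms sum to $3d\ln\ell+O(1)$. Removing levels decreases $W$. Hence (29) bounds the means of the two energies from below by $d\ln\ell-C$ and $2d\ln\ell-C$.

The relative entropy is therefore bounded, and so is the mutual information of $\xi_-$ and $\xi_+$. Letting $\ell\to\infty$, we conclude that $\mathbb P$ has an integrable density with respect to the product $\mathbb P_-\otimes\mathbb P_+$ of its marginals on the two half-lines.

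Fix $k\ge2$. Let $X_-$ and $X_+$ be the centred counts in $[-(k-1)\ell,0]$ and $[0,\ell]$, divided by $\sqrt\ell$. For bounded $g$ and bounded Lipschitz $F$,
$$\mathbb E[gF(X_\pm)]-\mathbb E g\;\mathbb EF(X_\pm)\to0\qquad(\ell\to\infty).\tag{41}$$
This is Eagleson's argument [16]. A fixed translation changes $X_\pm$ by $O(\ell^{-1/2})$ in $L^2$. We may therefore replace $g$ by its average over a long fixed range of translations. By ergodicity, that average is close to $\mathbb Eg$ in $L^1$.

Approximate the density $d\mathbb P/d(\mathbb P_-\otimes\mathbb P_+)$ in $L^1$ by finite sums of products of bounded functions on the two half-lines. Applying (41) to each factor shows that $X_-$ and $X_+$ are asymptotically independent. By (40) their exponential moments are bounded, so the factorisation extends to exponentials.

Induction on $k$ now gives
$$\Lambda_{k\ell}(t\sqrt k)=k\Lambda_\ell(t)+o(1).$$
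Applying (40) to the left side improves the constant $C$ to $C/k$. Since $k$ is arbitrary, $\Lambda_\ell(t)\to\frac12\chi\rho t^2$ for every real $t$. Convergence of the generating functions implies convergence in law and convergence of the variance. This proves (B).

### C. Special values

As $z\to0$, (5) gives $\chi\to1$. As $z\to\infty$, the density $\rho$ diverges while $\chi\rho$ stays bounded. Indeed, $dw/dq=(\ln f)'\,w/(1+w)$, and $|(\ln f)'|$ is bounded below outside a bounded interval. On each remaining half-line, $\int w(1+w)^{-3}dq$ is thus at most a constant times $\int_0^\infty(1+w)^{-2}dw$. Hence $\chi$ takes every value in $(0,1)$ as $\nu$ varies.

For CM$_\beta$ at $\beta=2$, the series $w=\sum_{n\ge1}(-n)^{n-1}(2\pi\gamma zf)^n/n!$ and analytic continuation give
$$\rho=\frac{\ln(1+2\pi\gamma z)}{2\pi\gamma},\qquad \chi=\frac{1-e^{-2\pi\gamma\rho}}{2\pi\gamma\rho},\qquad d=\frac{\ln^2(1+2\pi\gamma z)}{4\pi^2}.$$
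These values agree with Gaudin's determinantal solution [9, 11]. In particular, $d$ is the Fisher-Hartwig exponent produced by the jump in the Fourier transform of its kernel.

## VIII. Conclusion

The rational and hyperbolic ensembles of [1] have well-defined limiting local statistics. Their compressibility, and both exponents in the tail of each spacing distribution, are given by the one-dimensional integrals (5) and (6). The rational surmise misses a power of $s$ at large spacing. The hyperbolic surmise misses a factor $\exp[-(c_h+o(1))/\sqrt s]$ at small spacing. A change of the confining potential in the hyperbolic model gives a matrix ensemble in which the repulsion exponent and the compressibility can be chosen independently.

We have not obtained $P(s)$ in closed form, nor the amplitude in (9). The results concern the exact measures (2). We make no claim about the simplified matrices with equally spaced coordinates that were used for the numerical fits in [1].

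## Appendix A: Partition function on a circle

The identity (26) reflects the action-angle duality of the relativistic Sutherland system [17]. We give a direct proof, starting with the hyperbolic $u$.

Put $t=e^{-a}$. For a unitary matrix $V$ and a vector $e\in\mathbb C^N$, the equation
$$Q-tVQV^\dagger=(1-t)ee^\dagger\tag{A1}$$
has a unique Hermitian solution. If $V=\mathrm{diag}(\zeta_j)$ with $\zeta_j=e^{2\pi ix_j/\ell}$, then $Q_{jk}=(1-t)e_j\bar e_k/(1-t\zeta_j\bar\zeta_k)$. This matrix is positive definite for almost all $x,e$.

The periodised potential is
$$\sum_nu(r+n\ell)=\tfrac12\ln\Big(1+\frac{\sinh^2(a/2)}{\sin^2(\pi r/\ell)}\Big).$$
Use it to define $U_j$, and write $|e_j|^2=e^{U_j+\phi_j}$. Let $y_j=e^{q_j}$ be the eigenvalues of $Q$. Cauchy's formula shows that the relations (15) hold again.

Let $F$ be a continuous class function, compactly supported in the positive definite matrices with simple spectrum. Let $\Psi$ be a conjugation-invariant approximation of the delta function on Hermitian matrices. We evaluate in two ways the limit of
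$$\int dV\,de\,dQ\;F(Q)\,\Psi\big(Q-tVQV^\dagger-(1-t)ee^\dagger\big).\tag{A2}$$
Below, $\Delta$ denotes the Vandermonde determinant.

*Integration over $Q$ first.* The linear map in (A1) has determinant $\prod_{j,k}(1-t\zeta_j\bar\zeta_k)$. The Haar measure contributes $|\Delta(\zeta)|^2$. Their ratio is proportional to the Cauchy determinant $\det Q/\prod|e_j|^2$. The limit is therefore a constant times $\int F\det Q\;d\mathbf x\,d\boldsymbol\phi$.

*Integration over $e$ and $V$ first.* The eigenvalues $\mu_j$ of $Q-(1-t)ee^\dagger$ satisfy $\mu_1<y_1<\dots<\mu_N<y_N$. In the eigenbasis of $Q$,
$$(1-t)|e_j|^2=\frac{\prod_k(y_j-\mu_k)}{\prod_{k\ne j}(y_j-y_k)}.$$
The Jacobian of this map is a Cauchy determinant. It shows that $de$ induces a density proportional to $\Delta(\mu)/\Delta(y)$ on the interlacing region.

The average of $\Psi$ over $V$, multiplied by $\Delta(\mu)^2$, converges to a fixed multiple of the point mass at $\mu=ty$. The measure $dQ$ contributes $\Delta(y)^2d\mathbf y$. All Vandermonde factors thus cancel. The interlacing condition at $\mu=ty$ is $q_{j+1}-q_j>a$, and $d\mathbf y=\det Q\,d\mathbf q$.

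Equating the two expressions and absorbing $\det Q$ into $F$, we obtain
$$\ell^{-N}\int F\,d\mathbf x\,d\boldsymbol\phi=c_N(a)\int F\prod_{j<k}\mathbf 1\{|q_j-q_k|>a\}\,d\mathbf q .\tag{A3}$$
This extends to all non-negative class functions by monotone approximation.

Take $F=\prod f(q_j)$, and integrate over $\boldsymbol\phi$ as in section II. This gives (26) for CM$_h$ and CM$_\beta$, up to the factor $c_N(a)$. For CM$_\beta$ with $\beta\to0$, both sides of (26) tend to 1, because the $q_j$ spread over a range of order $1/\beta$. Hence $c_N(a)=1$.

For CM$_r$, start from CM$_\beta$, replace $\gamma$ by $\gamma\sqrt{2/\beta}$, and let $\beta\to\infty$. The energy tends to the rational one, and $\sqrt{\beta/2}\,[q-\ln(\beta/2)]$ tends in law to a standard Gaussian variable. This gives (26) in the remaining case.

## Appendix B: Two inequalities

*Proof of (17).* We use the four functions theorem [18]. If non-negative functions on a product of totally ordered measure spaces satisfy $f_1(\mathbf q)f_2(\mathbf q')\le f_3(\mathbf q\vee\mathbf q')f_4(\mathbf q\wedge\mathbf q')$, then $\int f_1\int f_2\le\int f_3\int f_4$.

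Consider the integrand $\Theta$ of (16) for $q_0<\dots<q_n$, and set it to zero on unordered tuples. Allow $q_0=-\infty$ and $q_n=+\infty$ as atoms of unit mass, with $f(\pm\infty)=1$ and $v(\infty)=0$. Since $v^2$ is convex and decreasing on $(0,\infty)$,
$$\Theta(\mathbf q)\Theta(\mathbf q')\le\Theta(\mathbf q\vee\mathbf q')\Theta(\mathbf q\wedge\mathbf q').$$
Let $f_1,\dots,f_4$ be the restrictions of $\Theta$ to the sets where, respectively, neither end is infinite, both are, only $q_n$ is, and only $q_0$ is. The theorem gives $Z_{n+1}Z_{n-1}\le Z_n^2$, which is (17).

*Proof of (35).* A level lies within $\varepsilon$ of $y$ with probability at most $2z_*\varepsilon$. Outside this event, $u(x-y)\le C_\varepsilon(1+|x-y|)^{-2}$ for all $x\in\omega$, and $m(U_y)$ has bounded moments.

Let $\delta_x$ be the contribution to $U_x$ from levels outside $[y-T,y+T]$. Then $h-h_T$ is at most
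$$C\,m(U_y)\delta_y+C_\varepsilon\sum_{|x-y|\le T/2}m(U_x)u(x-y)\,\delta_x+C_\varepsilon\sum_{|x-y|>T/2}m(U_x)u(x-y).$$
By section III B, its mean on the complement of the excluded event is $O(1/T)$ for fixed $\varepsilon$. Letting $T\to\infty$ and then $\varepsilon\to0$ proves (35).
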